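\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RT}{{\mathbb{R}^3}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\n}{\nabla}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\D}{{\mathcal D}^{1,2}(\RT)}
\newcommand{\HH}{H^{1}(\RT)}
\newcommand{\irt}{\int_{\RT}}
\newcommand{\weak}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{{\bf A short proof of the existence of ground states for the nonlinear
Schr\"odinger-Maxwell equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Azzollini and Pomponio proved that the Schr\"odinger-Maxwell system
\[
\left\{
\begin{array}{ll}
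-\Delta u + Vu + \phi u = |u|^{p-1}u  & \hbox{in }\RT,
\\
-\Delta \phi = u^2 & \hbox{in }\RT,
\end{array}
\right.
\]
has a ground state for every constant $V>0$ and every $2<p<5$. We give an
elementary proof. The mean value theorem shows that a nonzero weak limit of any
minimizing sequence on the Nehari-Pohozaev set is already a solution. No
analysis of dichotomy, Brezis-Lieb splitting, Lagrange multiplier or
Palais-Smale sequence is needed. The same argument gives their result for
non-constant potentials and $3<p<5$.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the electrostatic Schr\"odinger-Maxwell (or
Schr\"odinger-Poisson) system
\begin{equation}\label{SM}\tag{$\mathcal{SM}$}
\left\{
\begin{array}{ll}
-\Delta u + V(x)u + \phi u = |u|^{p-1}u  & \hbox{in }\RT,
\\
-\Delta \phi = u^2 & \hbox{in }\RT,
\end{array}
\right.
\end{equation}
with $2<p<5$. The variational study of such systems goes back to Benci and
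Fortunato \cite{BF}. For constant $V>0$, radial solutions were found by
D'Aprile and Mugnai \cite{DM} and, in the whole range of $p$, by Ruiz
\cite{Ru}. Nonexistence results outside this range are proved in \cite{DM2,Ru}.

By a solution we mean a critical point $(u,\phi)\in\HH\times\D$ of the action
\begin{equation}\label{eq:E}
\E(u,\phi):=\irt \Big(\frac 12 |\n u|^2 + \frac12 V(x)u^2
-\frac 14 |\n \phi|^2+\frac 12 \phi u^2-\frac {|u|^{p+1}}{p+1}\Big).
\end{equation}
A {\it ground state solution} is a nontrivial solution whose action does not
exceed that of any other nontrivial solution, radial or not. Our aim is a
simple proof of the main theorem of \cite{AP}.

\begin{theorem}[Azzollini \& Pomponio \cite{AP}]\label{main}
Let $V>0$ be constant and $2<p<5$. Then \eqref{SM} admits a ground state
solution.
\end{theorem}

Eliminating $\phi$ turns $\E$ into a functional $I$ of $u$ alone. All its
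nontrivial critical points lie in the Nehari-Pohozaev set $\M$ introduced in
\cite{Ru}, so one looks for a critical point at the level $c=\inf_\M I$. There
are two obstacles: a minimizing sequence may split into distant pieces, and it
is not evident that a minimizer on $\M$ solves the equation. The proofs known
to us follow one of two routes.

The first route treats the obstacles one after the other. In \cite{AP},
compactness comes from the concentration-compactness alternative for measures,
dichotomy being excluded by cut-offs and a study of three cases; the Lagrange
multiplier is then removed by the argument of \cite{Ru}. Later versions, such as
those of Tang and Chen \cite{TC} and of Colin and Watanabe \cite{CW}, use an
energy inequality and Brezis-Lieb splittings, including the one for the nonlocal
term due to Zhao and Zhao \cite{ZZ}. A separate deformation or multiplier
argument is still required to show that the minimizer is critical.

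The second route applies a minimax principle to Jeanjean's augmented functional
\cite{J} on $\R\times\HH$. It produces a Palais-Smale sequence that satisfies
the constraint asymptotically, at a mountain pass level that is then compared
with $c$. See He and Li \cite{HL} for Schr\"odinger-Poisson systems, Moroz and
Van Schaftingen \cite{MV} for the Choquard equation, and Perera \cite{P} for a
recent abstract use of the device. This route rests on a deformation lemma or
on Ekeland's principle.

Here both obstacles are removed by one difference quotient
(Lemma~\ref{le:key}). We add a small multiple of a test function to an arbitrary
minimizing sequence, rescale it back to $\M$, and note that the energy cannot
fall below $c$. In the limit, this inequality is the equation for the weak
limit. That limit then lies in $\M$ because it is a solution, and lower
semicontinuity ends the proof, as on the second route. Apart from basic
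functional analysis, we use only the Sobolev and Rellich theorems and, to
reprove the Pohozaev identity, interior elliptic regularity.

Lemma~\ref{le:key} combines two older ideas. Brezis and Lieb \cite{BL} perturbed
minimizing sequences by compactly supported functions in their work on vector
field equations. Szulkin and Weth \cite{SW} compared two fibers at the maximum
point of one of them in order to differentiate the fiberwise maximum of a
functional. The scaling and the set $\M$ are Ruiz's. Our contribution is the
observation that these ideas, used together along a weakly convergent sequence,
replace the machinery of both routes.

As a complement, we recover the result of \cite{AP} (in its arXiv version) for
potentials of the type considered by Rabinowitz \cite{R}:
\begin{itemize}
\item[({\bf V1})] $V$ is continuous on $\RT$;
\item[({\bf V2})] $0<\inf V\le\sup V<\infty$;
\item[({\bf V3})] $V\le V_\infty:=\liminf_{|y|\to\infty}V(y)$ and
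$V\not\equiv V_\infty$.
\end{itemize}

\begin{theorem}[Azzollini \& Pomponio \cite{AP}]\label{main2}
Assume {\rm({\bf V1-3})} and $3<p<5$. Then \eqref{SM} admits a ground state
solution.
\end{theorem}

Both proofs are in Section~\ref{se:subcr}. The results of \cite{AP} on critical
growth are not discussed here.

\vspace{0.5cm}
\begin{center}
{\bf NOTATION}
\end{center}

\begin{itemize}
\item $\|\cdot\|_s$ is the norm of $L^s(\RT)$, and
$\|u\|^2:=\|\n u\|_2^2+\|u\|_2^2$ for $u\in\HH$;
\item $\D\subset L^6(\RT)$ is the Hilbert space obtained by completing
$C_0^\infty(\RT)$ in the norm $\|\n \cdot\|_2$;
\item $Q:=(0,1)^3$;
\item $\weak$ denotes weak convergence, and $C$ a positive constant whose value
may vary.
\end{itemize}

\section{The subcritical case}\label{se:subcr}

\subsection{Preliminary facts}

We begin with the usual reduction to one unknown (see \cite{BF,DM,Ru}). Let
$u\in\HH$. Since $|\irt u^2\psi|\le\|u\|_{12/5}^2\|\psi\|_6$, the Riesz theorem
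gives a unique $\phi_u\in\D$ with $-\Delta\phi_u=u^2$, and
\[
\|\n\phi_u\|_2\le C\|u\|^2,\qquad \irt\phi_uu^2=\|\n\phi_u\|_2^2\ge0 .
\]
The map $u\mapsto\phi_u$ is quadratic and continuous, so
$u\mapsto\frac14\irt\phi_uu^2$ is $C^1$, with derivative
$h\mapsto\irt\phi_uuh$. Hence the solutions of \eqref{SM} are exactly the pairs
$(u,\phi_u)$ where $u$ is a critical point of the $C^1$ functional
\[
I(u):=\E(u,\phi_u)=\frac 12 \irt \big(|\n u|^2 + V(x) u^2\big)
+\frac 14 \irt \phi_u u^2-\frac{1}{p+1}\irt |u|^{p+1}.
\]
The following continuity property is standard.

\begin{lemma}\label{le:weak}
If $w_n\weak w$ in $\HH$ and $h\in C_0^\infty(\RT)$, then
\[
\irt|w_n|^{p-1}w_nh\to\irt|w|^{p-1}wh,\qquad
\irt\phi_{w_n}w_nh\to\irt\phi_wwh .
\]
\end{lemma}

\begin{proof}
By Rellich's theorem, $w_n\to w$ in $L^s_{\rm loc}(\RT)$ for $1\le s<6$. Taking
$s=p$ gives the first limit. The sequence $(\phi_{w_n})_n$ is bounded in $\D$,
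and $\irt\n\phi_{w_n}\cdot\n\psi=\irt w_n^2\psi\to\irt w^2\psi$ for
$\psi\in C_0^\infty(\RT)$. So $\phi_{w_n}\weak\phi_w$ in $\D$, hence in
$L^6(\RT)$, while $w_nh\to wh$ in $L^{6/5}(\RT)$.
\end{proof}

\subsection{The case of a constant potential}

Let $V>0$ be constant and $2<p<5$, and put $k:=2p-1>3$. We write $I=A+B-P$,
where
\[
A(u):=\frac12\|\n u\|_2^2+\frac14\irt\phi_uu^2,\qquad
B(u):=\frac V2\|u\|_2^2,\qquad
P(u):=\frac{\|u\|_{p+1}^{p+1}}{p+1}.
\]
For $\theta>0$ let $u_\theta(x):=\theta^2u(\theta x)$, as in \cite{Ru}. Then
$\phi_{u_\theta}(x)=\theta^2\phi_u(\theta x)$, and the scaling multiplies $A$,
$B$, $P$ by $\theta^3$, $\theta$, $\theta^k$ respectively:
\begin{equation}\label{eq:fiber}
I(u_\theta)=\theta^3A(u)+\theta B(u)-\theta^kP(u).
\end{equation}
Define
\[
G:=3A+B-kP,\qquad
\M:=\{u\in\HH\setminus\{0\}\mid G(u)=0\},\qquad c:=\inf_\M I .
\]
Subtracting $G/3$ from $I$, we see that
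\begin{equation}\label{eq:J}
I=J:=\frac23\,B+\frac{k-3}3\,P\qquad\hbox{on }\M .
\end{equation}
In particular $c\ge0$.

The next lemma is a form of the Pohozaev identity of \cite{DM2,Ru}. We include
the usual proof for completeness.

\begin{lemma}\label{le:poho}
Every nontrivial critical point $u$ of $I$ belongs to $\M$.
\end{lemma}

\begin{proof}
Let $\phi=\phi_u$. We have $-\Delta u=au$ with
$a=|u|^{p-1}-V-\phi\in L^{3/2}_{\rm loc}$. By the Brezis-Kato lemma this implies
$u\in L^s_{\rm loc}$ for all $s<\infty$, and the interior $L^s$ and Schauder
estimates then give $u,\phi\in C^2(\RT)$ (see \cite[Appendix B]{St}).

Let $L$ be the integrand in \eqref{eq:E}. By \eqref{SM}, the vector field
$X:=Lx-(x\cdot\n u)\n u+\frac12(x\cdot\n\phi)\n\phi$ satisfies
\[
\operatorname{div}X=3L-|\n u|^2+\tfrac12|\n\phi|^2 .
\]
Both $\operatorname{div}X$ and $|X|/|x|$ are integrable. Testing with
$\chi(x/R)$, where $\chi\in C_0^\infty(\RT)$ equals $1$ near $0$, and letting
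$R\to\infty$, we get $\irt\operatorname{div}X=0$. Since
$\|\n\phi\|_2^2=\irt\phi u^2$, comparing coefficients gives
$G(u)=2\langle I'(u),u\rangle-\irt\operatorname{div}X=0$.
\end{proof}

We need three elementary properties of $\M$. The first is in \cite{Ru}, the
identity behind the second appears in the discussion of dichotomy in \cite{AP},
and the third is the argument of Lions \cite[Lemma I.1]{L}.

\begin{lemma}\label{le:M}
\begin{enumerate}
\item Each $u\ne0$ has exactly one $\theta(u)>0$ with $u_{\theta(u)}\in\M$, and
$\theta(u)$ maximizes $\theta\mapsto I(u_\theta)$. In particular
$\M\ne\emptyset$, and $I(u_\theta)\le I(u)$ for all $u\in\M$ and $\theta>0$.
\item For $u\neq0$ we have $|1-\theta(u)^{1-k}|\,B(u)\le|G(u)|$.
\item There is $\eta>0$ such that every $u\in\M$ satisfies
$\|u\|_{L^{p+1}(y+Q)}\ge\eta$ for some $y\in\Z^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{eq:fiber},
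\begin{equation}\label{eq:der}
\theta^{1-k}\frac{d}{d\theta}I(u_\theta)=\theta^{-k}G(u_\theta)
=3\theta^{3-k}A(u)+\theta^{1-k}B(u)-kP(u),
\end{equation}
and the right-hand side decreases strictly from $+\infty$ to $-kP(u)<0$.

2. Since \eqref{eq:der} vanishes at $\theta=\theta(u)$, for this $\theta$ we
have
\[
G(u)=3(1-\theta^{3-k})A(u)+(1-\theta^{1-k})B(u).
\]
The two terms on the right have the same sign.

3. Let $u\in\M$. Using $3A(u)+B(u)=kP(u)$, and then the Sobolev inequality on
each cube, we obtain
\[
\|u\|^2\le C\sum_{y\in\Z^3}\|u\|_{L^{p+1}(y+Q)}^{p+1}
\le C\,\|u\|^2\sup_{y\in\Z^3}\|u\|_{L^{p+1}(y+Q)}^{p-1}.
\]
It remains to divide by $\|u\|^2$.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

The main step is the following lemma.

\begin{lemma}\label{le:key}
Let $(u_n)_n\subset\M$ satisfy $I(u_n)\to c$ and $u_n\weak\bar u\ne0$ in $\HH$.
Then $I'(\bar u)=0$.
\end{lemma}

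\begin{proof}
Fix $h\in C_0^\infty(\RT)$. Choose $s_n>0$ with $s_n\to0$ and
$I(u_n)\le c+s_n^2$, and set $v_n:=u_n+s_nh$. Let $F$ be any of $A$, $B$, $P$.
By the mean value theorem, for some $\sigma_n\in(0,s_n)$,
\begin{equation}\label{eq:mvt}
\frac{F(v_n)-F(u_n)}{s_n}=\langle F'(u_n+\sigma_nh),h\rangle
\longrightarrow\langle F'(\bar u),h\rangle,
\end{equation}
where the limit follows from $u_n+\sigma_nh\weak\bar u$ and
Lemma~\ref{le:weak}.

In particular $G(v_n)=G(v_n)-G(u_n)\to0$. Also $v_n\weak\bar u$, so
$\liminf_nB(v_n)\ge B(\bar u)>0$. Thus $\theta_n:=\theta(v_n)$ is defined for
large $n$, and $\theta_n\to1$ by point 2 of Lemma~\ref{le:M}. By point 1,
\[
I\big((v_n)_{\theta_n}\big)\ge c,\qquad
I\big((u_n)_{\theta_n}\big)\le I(u_n)\le c+s_n^2 .
\]
We subtract, divide by $s_n$ and use \eqref{eq:fiber}:
\[
\theta_n^3\,\frac{A(v_n)-A(u_n)}{s_n}+\theta_n\,\frac{B(v_n)-B(u_n)}{s_n}
-\theta_n^k\,\frac{P(v_n)-P(u_n)}{s_n}\ge-s_n .
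\]
By \eqref{eq:mvt}, letting $n\to\infty$ gives
$\langle I'(\bar u),h\rangle\ge0$. The same holds for $-h$, and
$C_0^\infty(\RT)$ is dense in $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(u_n)_n\subset\M$ with $I(u_n)\to c$. By \eqref{eq:J}, $B(u_n)$ and
$P(u_n)$ are bounded, and so is $A(u_n)\le\frac k3P(u_n)$. Hence $(u_n)_n$ is
bounded in $\HH$.

The functionals $A$, $B$, $P$ are invariant under translations, so by point 3
of Lemma~\ref{le:M} we may assume $\|u_n\|_{L^{p+1}(Q)}\ge\eta$. Along a
subsequence $u_n\weak\bar u$, and $\bar u\ne0$ by Rellich's theorem, since
$p+1<6$.

Lemma~\ref{le:key} gives $I'(\bar u)=0$, and then $\bar u\in\M$ by
Lemma~\ref{le:poho}. Being convex and continuous, $J$ is weakly lower
semicontinuous. Therefore
\[
c\le I(\bar u)=J(\bar u)\le\liminf_nJ(u_n)=c .
\]
Finally, any nontrivial solution $(u,\phi)$ has $u\in\M$ by
Lemma~\ref{le:poho}, so
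$\E(u,\phi)=I(u)\ge c=\E(\bar u,\phi_{\bar u})$.
\end{proof}

\begin{remark}\label{re:pos}
{\rm Two further conclusions of \cite{AP} follow at once. First, we may replace
$u_n$ by $|u_n|$, which does not change $A$, $B$, $P$. Then $\bar u\ge0$, and
$\bar u>0$ by the strong maximum principle. Second, $u_n\to\bar u$ strongly in
$\HH$. Indeed, on $\M$ we also have $kI=(k-3)A+(k-1)B$, a combination of
$\|\n u\|_2^2$, $\|\n\phi_u\|_2^2$ and $\|u\|_2^2$ with positive coefficients.
Each of these is lower semicontinuous along $(u_n)_n$, and
$I(u_n)\to I(\bar u)$, so each converges. Hence $\|u_n\|\to\|\bar u\|$.}
\end{remark}

\subsection{The case of a non-constant potential}

Now assume ({\bf V1-3}) and $3<p<5$. We use the rays $t\mapsto tu$ in place of
$\theta\mapsto u_\theta$. Keeping $P$ as before and setting
\[
\widetilde A(u):=\frac14\irt\phi_uu^2,\qquad
\widetilde B(u):=\frac12\irt\big(|\n u|^2+V(x)u^2\big),
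\]
we have $I(tu)=t^4\widetilde A(u)+t^2\widetilde B(u)-t^{p+1}P(u)$. Let
\[
\widetilde G(u):=\langle I'(u),u\rangle,\qquad
\Ne:=\{u\ne0\mid\widetilde G(u)=0\},\qquad c_V:=\inf_\Ne I .
\]
The Nehari set $\Ne$ contains every nontrivial critical point of $I$.

\begin{lemma}\label{le:N}
Assume only {\rm({\bf V1-2})} and $3<p<5$.
\begin{enumerate}
\item Each $u\ne0$ has exactly one $t(u)>0$ with $t(u)u\in\Ne$. It maximizes
$I(tu)$ over $t>0$, and
$2|1-t(u)^{1-p}|\,\widetilde B(u)\le|\widetilde G(u)|$.
\item Point 3 of Lemma~\ref{le:M} holds with $\Ne$ in place of $\M$.
\item Any $(u_n)_n\subset\Ne$ with $I(u_n)\to c_V$ is bounded. If
$u_n\weak\bar u\ne0$, then $(\bar u,\phi_{\bar u})$ is a ground state solution
and $I(\bar u)=c_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points 1 and 2 are proved as in Lemma~\ref{le:M}, with \eqref{eq:der} replaced
by
\[
t^{-p}\frac d{dt}I(tu)=t^{-p-1}\widetilde G(tu)
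=4t^{3-p}\widetilde A(u)+2t^{1-p}\widetilde B(u)-(p+1)P(u).
\]
On $\Ne$, the functional $I$ coincides with
$\frac12\widetilde B+\frac{p-3}4P$, which is nonnegative, coercive and weakly
lower semicontinuous. So $(u_n)_n$ is bounded. The proof of Lemma~\ref{le:key},
with $\widetilde A,\widetilde B,\widetilde G$ and the exponents $4,2,p+1$ in
place of $A,B,G$ and $3,1,k$, gives $I'(\bar u)=0$. Hence $\bar u\in\Ne$, and
$I(\bar u)=c_V$ by semicontinuity.
\end{proof}

\subsubsection{Proof of Theorem \ref{main2}}

We compare with the problem at infinity, as in \cite{R,AP}. The subscript
$\infty$ marks the objects of this subsection when $V$ is replaced by the
constant $V_\infty$, and $c_\infty:=c_{V_\infty}$.

Take a nonnegative minimizing sequence for $I_\infty$ on $\Ne_\infty$ and
translate it according to point 2 of Lemma~\ref{le:N}. By Rellich's theorem and
point 3, we obtain a critical point $w\in\Ne_\infty$ of $I_\infty$ at level
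$c_\infty$, and $w>0$ as in Remark~\ref{re:pos}. By ({\bf V1}) and ({\bf V3}),
\begin{equation}\label{eq:strict}
c_V\le I\big(t(w)w\big)<I_\infty\big(t(w)w\big)\le I_\infty(w)=c_\infty .
\end{equation}

Now let $(u_n)_n\subset\Ne$ satisfy $I(u_n)\to c_V$ and, after passing to a
subsequence, $u_n\weak\bar u$. By point 3 of Lemma~\ref{le:N} it suffices to
show that $\bar u\ne0$. Suppose $\bar u=0$. By ({\bf V3}), $V(x)\to V_\infty$
as $|x|\to\infty$, so Rellich's theorem gives
\[
\varepsilon_n:=\widetilde G_\infty(u_n)=\irt\big(V_\infty-V(x)\big)u_n^2\to0 .
\]
By point 2, $\widetilde B_\infty(u_n)$ stays away from $0$. Hence
$t_n:=t_\infty(u_n)\to1$ by point 1, and
\[
c_\infty\le I_\infty(t_nu_n)=I(t_nu_n)+\tfrac12t_n^2\varepsilon_n
\le I(u_n)+\tfrac12t_n^2\varepsilon_n\to c_V .
\]
This contradicts \eqref{eq:strict}. \hfill$\square$

\end{document}
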